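\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,natbib,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}_\infty}
\newcommand{\Red}{\mathcal{R}_\infty}
\newcommand{\Blue}{\mathcal{B}_\infty}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof that the frontier in Poissonian coloring is fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color two points of $[0,1]^d$ red and blue, then add independent uniform points one at a time, giving each the color of its nearest predecessor. Basdevant, Blanc, Curien and Singh showed that for $d\geq2$, the frontier between the two colors has Hausdorff dimension strictly between $d-1$ and $d$. We give a short, self-contained proof. Both bounds come from one estimate: around every point, at half of the scales or more, no line segment stays close to the frontier. For the lower bound, this estimate yields a map on the frontier which is H\"older with exponent larger than $1$ and whose image contains a $(d-1)$-dimensional cube.
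\end{abstract}

\maketitle

\section{Introduction and main result}

Let $d\geq2$ and $I=[0,1]^d$. Fix two distinct \emph{seeds} in $I$, a red one $R_0$ and a blue one $B_0$, and let $X_1,X_2,\ldots$ be independent and uniform in $I$. The \emph{parent} of $X_n$ is the point of $\{R_0,B_0,X_1,\ldots,X_{n-1}\}$ nearest to it, which is almost surely unique, and $X_n$ receives the color of its parent. Write $\Red$ and $\Blue$ for the closures of the sets of red and of blue points. The $X_n$ are almost surely dense, so that $\Red\cup\Blue=I$. The \emph{frontier} is the compact set
\[\F=\Red\cap\Blue.\]

This process was studied by \citet{Preater}, who proved that $\F$ is Lebesgue-null, and independently by \citet{Aldous}. A version on trees was recently considered by \citet{BS}. The question of the dimension of $\F$, raised by Aldous, was answered by \citet*{BBCS}, and the purpose of this note is to give a simpler proof of their theorem.

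\begin{theorem}[{\citealp[Theorem 1.1]{BBCS}}]\label{thm:main}
There exists $\varepsilon=\varepsilon(d)>0$ such that, for any choice of the seeds, almost surely,
\[d-1+\varepsilon\leq\dim_H\F\leq d-\varepsilon.\]
\end{theorem}

The assumption $d\geq2$ is necessary, since for $d=1$ the frontier is a single point.

As in the original proof, we first show that a ball has a fair chance of ending up monochromatic (Lemma \ref{lem:key}). Call a scale \emph{flat} at $x$ if a line segment of that size near $x$ stays close to $\F$. A union bound then shows that, at all points simultaneously, asymptotically at most half of the scales are flat (Proposition \ref{prop:flat}). The two bounds follow deterministically, with $b$ denoting the ratio between consecutive scales.

\begin{itemize}
\item \textsc{Upper bound.} A cube splits into $b^d$ smaller cubes. At a scale which is not flat, at most $b^d-1$ of them meet $\F$.
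\item \textsc{Lower bound.} A path running along $\F$ splits into at least $b$ smaller paths. At a scale which is not flat, it splits into at least $b+1$. It follows that, for some $s>1$, the sum $\sum|x_j-x_{j-1}|^s$ cannot be small along a chain of points of $\F$ which spans a given distance. Minimizing this sum over chains issued from $d-1$ faces of a box gives $d-1$ functions which are $s$-H\"older on $\F$. Together they map $\F$ onto a set containing a cube of $\mathbb{R}^{d-1}$, whence $\dim_H\F\geq s(d-1)$.
\end{itemize}

\medskip

\textbf{Comparison with the original proof.}
The main saving is in the lower bound. \citet{BBCS} adapt the method of \citet{AB}. They extract trees of well-separated subpaths from curves approximating a connected subset of $\F$, put measures on them, estimate their energies and pass to a weak limit. They then produce connected subsets from the planar Voronoi frontiers, and reach $d\geq3$ by slicing. We follow a single nested sequence of subpaths of a finite polygon, and treat all dimensions at once. No separation of subpaths, measures, limits of curves or slicing are needed. Apart from textbook probability, the only outside result we use is the Poincar\'e--Miranda theorem. We do not discuss the ``segment'' variant of the model or the topological questions asked in \citet{BBCS}.

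\medskip

\textbf{Origin of the ideas.}
Lemma \ref{lem:key} is a version of \citet[Lemma 2.1]{BBCS}, itself close to a result of \citet{Preater}. We keep their mechanism, in which a dense monochromatic cluster can only be invaded through a long chain of short steps, and shorten its implementation. Corollary \ref{cor:holes}(i) is their Property $(\varnothing)$. That straight runs occur at few scales, and that this can be exploited by cutting paths at exit times, is due to \citet{AB}. Deterministic results deducing large dimension from non-flatness include \citet{BJ}, \citet{David} and \citet{GJM}. The upper bound is a simple case of the mean porosity principle of \citet{KR}. Minimizing $\sum|x_j-x_{j-1}|^s$ over chains is the usual way to recognize a snowflake metric; see \citet{TW}, where the obstructions to doing so, partly identified by Laakso, are described. Using distances to faces as coordinates goes back to the cube inequality of \citet{Bes}, and \citet{Kin} gives a version for Hausdorff content. See also \citet{BGH} for dimension lower bounds in random geometry through Lipschitz functions.

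\section{Monochromatic balls, flat scales and the upper bound}

We write $B(x,r)=\{y\in I:|x-y|<r\}$. The letters $c,C$ denote positive constants which depend only on $d$ and may change from one occurrence to the next. For $x\in I$ and $0<r\leq1$, the set $B(x,r)$ is convex and its volume lies between $cr^d$ and $Cr^d$.

Given finitely many disjoint balls, the subsequences of $(X_n)$ falling in each of them are independent, and each consists of independent uniform points of its ball. To see this, generate each $X_n$ by first drawing the region in which it falls, and then reading the next entry of an i.i.d.\ list attached to that region.

\subsection{The key lemma}

In the following statement, the coloring may start from any finite non-empty set of colored seeds.

\begin{lemma}\label{lem:key}
There exists $p=p(d)\in(0,1)$ with the following property. For all $x\in I$ and $0<r\leq1$, there is an event $G(x,r)$ of probability at least $p$, determined by the subsequence of $(X_n)$ falling in $B(x,r)$, such that if no seed lies in $B(x,r)\setminus\{x\}$, then on $G(x,r)$ all the colored points of $B(x,r/4)$ have the same color.
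\end{lemma}

\begin{proof}
Let $U=B(x,r)$ and $V=B(x,r/3)$, and let $Y_1,Y_2,\ldots$ be the successive points falling in $U$. Set $n_k=2^{(2d+1)k}$ and $\delta_k=4^{-k}r$, and consider the following events.
\begin{itemize}
\item $A_k$: the points $Y_1,\ldots,Y_{n_k}$ all lie in $V$.
\item $D_k$: every point of $V$ is within distance $\delta_k$ of $\{Y_1,\ldots,Y_{n_k}\}$.
\item $S_k$: with $\ell=3^k$, there are no indices $i_0<\cdots<i_\ell\leq n_{k+1}$ such that $|Y_{i_j}-Y_{i_{j-1}}|\leq\delta_k$ for all $1\leq j\leq\ell$.
\end{itemize}
We take $G(x,r)=A_K\cap\bigcap_{k\geq K}(D_k\cap S_k)$, for an integer $K=K(d)$ chosen below.

\medskip

\textsc{Probability of the event.}
We have $\Prob(A_K)\geq c^{n_K}$. Given $A_K$, the $Y_i$ are still independent, and each is uniform in $U$ or in $V$. So for $0<\theta\leq1$, the conditional probability that $|Y_i-y|\leq\theta r$ is at most $C\theta^d$ for every $y$. It is at least $c\theta^d$ when $y\in V$, because $y+\theta(V-y)\subset V\cap B(y,\theta r)$ by convexity. Covering $V$ by at most $C4^{dk}$ balls of radius $\delta_k/2$ centered in $V$, we get
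\[\Prob(D_k^c\mid A_K)\leq C4^{dk}\exp\left(-c\,4^{-dk}n_k\right)=C4^{dk}\exp\left(-c\,2^k\right).\]
A union bound over $i_0,\ldots,i_\ell$, together with $\ell!\geq(\ell/e)^\ell$, gives
\[\Prob(S_k^c\mid A_K)\leq\frac{n_{k+1}^{\ell+1}}{\ell!}\left(C4^{-dk}\right)^{\ell}\leq n_{k+1}\left(C(2/3)^k\right)^{3^k}.\]
Both bounds are summable in $k$ and do not depend on $x$, $r$ or $K$. Choose $K$ so large that their total over $k\geq K$ is at most $1/2$, and that $\sum_{k\geq K}(3/4)^k<1/12$. Then $\Prob(G(x,r))\geq c^{n_K}/2=:p$.

\medskip

\textsc{Colors on the event.}
Suppose that $G(x,r)$ occurs. Call $Y_1,\ldots,Y_{n_K}$ \emph{early}, as well as $x$ if it is a seed. These are the first points to occupy $U$, and they lie in $V$. A point of $V$ is at distance less than $2r/3$ from any other point of $V$, and more than $2r/3$ from any point of $I\setminus U$. Hence every early point but the first has an early parent, and the early points share one color.

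Now let $y_0$ be a colored point of $B(x,r/4)$. Follow its successive ancestors $y_1,y_2,\ldots$, and stop at the first $y_N$, $N\geq0$, which is early or lies outside $V$. This happens at the latest upon reaching a seed. Each $y_j$ with $j<N$ lies in $V$, and equals $Y_i$ with $n_k<i\leq n_{k+1}$ for some $k\geq K$, which we call its \emph{rank}. By $D_k$, a point of rank $k$ is within distance $\delta_k$ of its parent. The points of rank $k$ are consecutive along the line of ancestors, so by $S_k$ there are at most $3^k$ of them. Therefore
\[|y_N-x|<\frac r4+\sum_{k\geq K}3^k\delta_k<\frac r3.\]
Thus $y_N$ lies in $V$, so it is early, and $y_0$ has the color of the early points.
\end{proof}

We return to the process with seeds $R_0$ and $B_0$.

\begin{corollary}\label{cor:holes}
\textup{(i)} If $B(x_1,\rho_1),\ldots,B(x_n,\rho_n)$ are disjoint, with $x_i\in I$ and $0<\rho_i\leq1$, then
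\[\Prob\left(\text{$\F$ meets $B(x_i,\rho_i/4)$ for every $i$}\right)\leq(1-p)^{n-2}.\]
\textup{(ii)} Almost surely, $\Red$ and $\Blue$ have non-empty interior in $\mathbb{R}^d$.
\end{corollary}

\begin{proof}
(i) The events $G(x_i,\rho_i)$ are independent, and at least $n-2$ of the balls contain no seed. If such a ball $B(x_i,\rho_i)$ has $\F\cap B(x_i,\rho_i/4)\neq\emptyset$, then $B(x_i,\rho_i/4)$ contains points of both colors, so $G(x_i,\rho_i)$ fails.

(ii) Let $E$ be the event that some ball around $R_0$ contains no blue point. Given $X_1,\ldots,X_n$, choose $r$ so small that $R_0$ is the only point present in $B(R_0,r)$, and apply Lemma \ref{lem:key} to $(X_{n+i})_{i\geq1}$, with all the points present as seeds. This gives $\Prob(E\mid X_1,\ldots,X_n)\geq p$. By L\'evy's zero--one law, the left-hand side tends to $\mathbf{1}_E$ almost surely, so $\Prob(E)=1$. On $E$, the set $\Red$ contains a ball $B(R_0,r)$. The same argument applies to $\Blue$.
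\end{proof}

\subsection{Flat scales}

Fix an integer $m\geq\max(d,1000)$, and set
\[b=m^3,\qquad h=\lfloor m/80\rfloor,\qquad r_k=b^{-k}\quad(k\geq0).\]
We take $m=m(d)$ large enough that
\begin{equation}\label{eq:m}
(7b)^{3d}(1-p)^{h/2}\leq1/2,
\end{equation}
which is possible since the first factor is polynomial in $m$ and the second decays exponentially. Note also that
\begin{equation}\label{eq:slack}
\sqrt d\;r_{k+1}\leq r_k/m\qquad\text{and}\qquad\big(2+\sqrt{2b}\big)\,r_{k+1}\leq r_k/m.
\end{equation}

\begin{definition}
The scale $k$ is \emph{flat} at $x\in I$ if $I$ contains a line segment of length $r_k$, all of whose points are within distance $2r_k$ of $x$ and within distance $r_k/m$ of $\F$. We write $\phi_n(x)$ for the number of scales $k\in\{0,\ldots,n-1\}$ which are flat at $x$.
\end{definition}

\begin{proposition}\label{prop:flat}
Almost surely, there exists $M<\infty$ such that
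\begin{equation}\label{eq:flat}
\phi_n(x)\leq n/2+M\qquad\text{for all $x\in I$ and $n\geq0$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal{Z}_k=I\cap r_k\mathbb{Z}^d$, and fix $n\geq1$. A \emph{pattern} consists of a point $z\in\mathcal{Z}_n$ and, for at least $n/2$ values of $k\in\{0,\ldots,n-1\}$, a segment $\sigma_k$ which has its ends in $\mathcal{Z}_{k+1}$, has length at least $r_k/4$, and lies in the annulus $\{y:r_k/7\leq|y-z|\leq3r_k\}$. The number of patterns is at most
\[(b^n+1)^d\left((6b+1)^{2d}+1\right)^n\leq(7b)^{3dn}.\]
Say that a pattern \emph{occurs} if, for each of its segments $\sigma_k$, every point of $\sigma_k$ is within distance $2r_k/m$ of $\F$.

If $\phi_n(x)\geq n/2$ for some $x$, then some pattern occurs. Indeed, let $z$ be a point of $\mathcal{Z}_n$ nearest to $x$. For each $k<n$ which is flat at $x$, take a segment witnessing this. One of its two outer thirds is at distance at least $r_k/6$ from $z$. Move the ends of that third to nearest points of $\mathcal{Z}_{k+1}$. By \eqref{eq:slack}, we have $|x-z|\leq r_k/m$ and no point of the segment moves by more than $r_k/m$, so the result is a suitable $\sigma_k$.

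Now fix a pattern. On each $\sigma_k$, place $h$ points spaced $20r_k/m$ apart, and consider the balls of radius $10r_k/m$ centered at them. These balls are disjoint and lie in $\{y:r_k/8<|y-z|<4r_k\}$. The latter annuli are disjoint for different $k$, so we have at least $hn/2$ disjoint balls in all. If the pattern occurs, then $\F$ meets each of the concentric balls with a quarter of the radius. By Corollary \ref{cor:holes}(i), this has probability at most $(1-p)^{hn/2-2}$.

By \eqref{eq:m}, the probability that some pattern occurs is at most $(1-p)^{-2}2^{-n}$. The Borel--Cantelli lemma gives, almost surely, an $M$ such that $\phi_n(x)<n/2$ for all $x\in I$ and $n\geq M$. Since $\phi_n(x)\leq n$ in any case, \eqref{eq:flat} follows.
\end{proof}

The rest of the paper is deterministic. We fix a realization for which $\Red\cup\Blue=I$, both sets have non-empty interior, and \eqref{eq:flat} holds.

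\subsection{Upper bound on the dimension}

\begin{proposition}\label{prop:upper}
Define $\eta>0$ by $b^{-\eta}=(1-b^{-d})^{1/2}$. Then $\dim_H\F\leq d-\eta$.
\end{proposition}

\begin{proof}
Consider the closed $b$-adic subcubes of $I$. A cube of generation $k$ has side $r_k$ and $b^d$ children. Fix $n$, and let $w(Q)$ be the number of cubes of generation $n$ which are contained in $Q$ and meet $\F$. Set $Q_0=I$ and, for $k<n$, let $Q_{k+1}$ be a child of $Q_k$ which maximizes $w$. Pick $x\in Q_n$.

We always have $w(Q_k)\leq b^d\,w(Q_{k+1})$. If all the children of $Q_k$ meet $\F$, then by \eqref{eq:slack} every point of $Q_k$ is within distance $r_k/m$ of $\F$, and an axis-parallel segment crossing $Q_k$ through $x$ shows that $k$ is flat at $x$. Hence $w(Q_k)\leq(b^d-1)\,w(Q_{k+1})$ whenever $k$ is not flat at $x$. Since $w(Q_n)\leq1$, it follows from \eqref{eq:flat} that
\[w(I)\leq b^{dn}(1-b^{-d})^{n/2-M}=(1-b^{-d})^{-M}\,b^{(d-\eta)n}.\]
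So for every $n$, the set $\F$ is covered by $O(b^{(d-\eta)n})$ cubes of side $b^{-n}$.
\end{proof}

\section{Lower bound on the Hausdorff dimension}

Throughout this section, $s>1$ is defined by
\begin{equation}\label{eq:s}
b^{s-1}=(1+1/b)^{1/2}.
\end{equation}

\subsection{Splitting a path}

A \emph{$k$-arc} is a polygonal path in $I$ which ends at the first time its distance from its starting point reaches $r_k$. Its \emph{chord} is the segment joining its ends. Given a $k$-arc, cut it at the first time its distance from its starting point reaches $r_{k+1}$, and repeat with the remaining piece for as long as possible. The pieces cut off are $(k+1)$-arcs, which we call its \emph{children}. The leftover piece, possibly a single point, stays at distance less than $r_{k+1}$ from its own starting point.

\begin{lemma}\label{lem:split}
A $k$-arc has at least $b$ children. If it has exactly $b$, then every point of its chord is within distance $(1+\sqrt{2b})\,r_{k+1}$ of the arc.
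\end{lemma}

\begin{proof}
Take $r_{k+1}$ as the unit of length and the starting point as the origin, so that the arc ends at $be$ for some unit vector $e$. Let $\nu$ be the number of children, and let $z_0=0,z_1,\ldots,z_\nu$ be their successive ends. Then $|z_j-z_{j-1}|=1$ and $|be-z_\nu|<1$. Hence $b<\nu+1$, that is, $\nu\geq b$.

Suppose that $\nu=b$. For $0\leq j\leq b$, we have $|z_j|\leq j$ and $|be-z_j|\leq b-j+1$. The second inequality gives $\langle z_j,e\rangle\geq j-1$, so
\[|z_j-je|^2\leq j^2-2j(j-1)+j^2=2j\leq2b.\]
Every point of the chord is within distance $1$ of one of the points $je$.
\end{proof}

\subsection{Chains in the frontier}

A \emph{chain} is a sequence $x_0,\ldots,x_N$ in $I$, with $N\geq1$, whose inner points $x_1,\ldots,x_{N-1}$ belong to $\F$. Its \emph{cost} is $\sum_{j=1}^N|x_j-x_{j-1}|^s$.

\begin{proposition}\label{prop:chain}
For every $\delta>0$, there exists $\kappa>0$ such that every chain with $|x_N-x_0|\geq\delta$ has cost at least $\kappa$.
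\end{proposition}

\begin{proof}
We may assume that consecutive points of the chain are distinct. Let $\gamma$ be the polygonal path with edges $[x_{j-1},x_j]$. The edges of a subpath of $\gamma$ are edges of $\gamma$, except that the first and the last may be truncated. So a subpath is again a chain, and has a cost. Since $(t+t')^s\geq t^s+t'^s$, cutting an edge in two does not increase the total cost. In particular, if a subpath is a $k$-arc, the costs of its children add up to at most its own cost.

Fix $k_0$ with $r_{k_0}\leq\delta$, and let $\gamma_{k_0}$ be the initial subpath of $\gamma$ which is a $k_0$-arc. For $k\geq k_0$, let $\gamma_{k+1}$ be a child of $\gamma_k$ of least cost. Let $n$ be the first $k\geq k_0$ such that $\gamma_k$ has an edge of length at least $r_{k+1}$. Such a $k$ exists: if all the edges of $\gamma_k$ are shorter than $r_{k+1}$, then there are more than $b$ of them, so one is a whole edge of $\gamma$, and this is impossible for large $k$. Pick a point $x$ on $\gamma_n$.

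Let $k_0\leq k<n$. Every edge of $\gamma_k$ is shorter than $r_{k+1}$ and has an end in $\F$, so every point of $\gamma_k$ is within distance $r_{k+1}$ of $\F$. Suppose that $\gamma_k$ has exactly $b$ children. By Lemma \ref{lem:split} and \eqref{eq:slack}, every point of its chord is within distance $r_k/m$ of $\F$. It is also within distance $2r_k$ of $x$, because $x$ lies on $\gamma_k$. Thus $k$ is flat at $x$.

Consequently, for $k_0\leq k<n$, we have $\cost(\gamma_{k+1})\leq\cost(\gamma_k)/b$, and the divisor improves to $b+1$ whenever $k$ is not flat at $x$. By \eqref{eq:flat}, the latter happens for at least $n/2-k_0-M$ values of $k$. Using the long edge of $\gamma_n$, and then \eqref{eq:s}, we obtain
\begin{align*}
b^{-(n+1)s}\leq\cost(\gamma_n)&\leq b^{-(n-k_0)}(1+1/b)^{-(n/2-k_0-M)}\cost(\gamma)\\
&=b^{-ns}\,b^{k_0}(1+1/b)^{k_0+M}\cost(\gamma).
\end{align*}
The factors $b^{-ns}$ cancel, and we may take $\kappa=b^{-s-k_0}(1+1/b)^{-k_0-M}$.
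\end{proof}

\subsection{Mapping the frontier onto a cube}

We use the Poincar\'e--Miranda theorem, a standard form of Brouwer's fixed point theorem \citep[see][]{Kulpa}: \emph{if $f_1,\ldots,f_d$ are continuous real functions on $[0,1]^d$, with $f_i\leq0$ on the face $\{t_i=0\}$ and $f_i\geq0$ on the face $\{t_i=1\}$ for each $i$, then they have a common zero.}

\begin{proposition}\label{prop:lower}
We have $\dim_H\F\geq s(d-1)$.
\end{proposition}

\begin{proof}
Choose distinct points $a$ and $a'$ in the interiors of $\Red$ and $\Blue$ respectively, and an orthonormal basis $e_1,\ldots,e_{d-1}$ of $(a'-a)^\perp$. Consider the box
\[P=\left\{a+\delta(t_1e_1+\cdots+t_{d-1}e_{d-1})+t_d(a'-a):t\in[0,1]^d\right\},\]
and denote its faces $\{t_i=0\}$ and $\{t_i=1\}$ by $P_i^0$ and $P_i^1$. Fix $\delta>0$ so small that $P_d^0\subset\Red$ and $P_d^1\subset\Blue$. By convexity, $P\subset I$. Let $\kappa$ be given by Proposition \ref{prop:chain} for this $\delta$.

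For $1\leq i\leq d-1$ and $x\in I$, let $u_i(x)$ be the infimum of the costs of the chains which start in $P_i^0$ and end at $x$. Then $u_i=0$ on $P_i^0$, and $u_i\geq\kappa$ on $P_i^1$. The function $u_i$ is continuous, being an infimum of functions of the form $x\mapsto\text{const}+|x-y|^s$ with $y\in I$, which have a common Lipschitz constant on $I$. Moreover, a chain ending in $\F$ can be extended by one more step, so
\begin{equation}\label{eq:holder}
|u_i(x)-u_i(y)|\leq|x-y|^s\qquad\text{for all $x,y\in\F$.}
\end{equation}

Next, set $v(x)=\dist(x,\Red)-\dist(x,\Blue)$. Then $v\leq0$ on $P_d^0$ and $v\geq0$ on $P_d^1$. At each point of $I$, at least one of the two distances is zero, so $v$ vanishes only on $\F$. For any $w\in[0,\kappa]^{d-1}$, the Poincar\'e--Miranda theorem provides a common zero in $P$ of the functions
\[u_1-w_1,\quad\ldots,\quad u_{d-1}-w_{d-1},\quad v.\]
In other words, the map $u=(u_1,\ldots,u_{d-1})$ satisfies $u(\F)\supset[0,\kappa]^{d-1}$.

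Finally, let $(E_j)$ be any countable cover of $\F$. By \eqref{eq:holder}, the set $u(E_j\cap\F)$ lies in a cube of $\mathbb{R}^{d-1}$ with side $(\diam E_j)^s$. These cubes cover $[0,\kappa]^{d-1}$, and comparing volumes gives
\[\sum_j(\diam E_j)^{s(d-1)}\geq\kappa^{d-1}.\]
Hence $\F$ has positive $s(d-1)$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:upper} and \ref{prop:lower}. The constant $\varepsilon=\min\{\eta,(s-1)(d-1)\}$ is positive and depends only on $d$.
\end{proof}

\begin{remark}
Proposition \ref{prop:chain} also recovers, for the frontier, the conclusion of \citet[Theorem 3.2]{BBCS}: every connected set $\mathcal{C}\subset\F$ with more than one point satisfies $\dim_H\mathcal{C}\geq s$. Indeed, the infimum of the costs of the chains from a fixed point of $\mathcal{C}$ to $x$ satisfies \eqref{eq:holder}, and it is not constant on $\mathcal{C}$. It therefore maps $\mathcal{C}$ onto a non-trivial interval.
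\end{remark}

\end{document}
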